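\documentclass[12pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title{From Modular Nuclearity to Local Algebras:\\ A Direct Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent By a theorem of Buchholz and Lechner, modular nuclearity implies that inclusions of wedge algebras in two--dimensional Minkowski space are split and that their relative commutants are hyperfinite factors of type III$_1$. A short proof of this theorem is given. The type is determined on the doubled Hilbert space, and a single unitary operator then yields both assertions. No results on split inclusions or on the types and commutants of tensor products are used. The version of the theorem for models with factorizing S--matrix is obtained without computing the modular operator.
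\end{abstract}

\section{Introduction}

In two spacetime dimensions, a quantum field theory can be specified by the translations and one von Neumann algebra, which describes the observables in a wedge \cite{Bo}. Such data are often easier to construct than local fields, notably when a factorizing scattering matrix is prescribed \cite{Sch,Le1}. The observables in double cones are then given only implicitly, as relative commutants, and their existence requires proof.

The basic result on this question is due to Buchholz and Lechner \cite[Prop.~2.2]{BuLe}. Under a nuclearity condition on the modular operator, the inclusions of wedge algebras are split and the relative commutants are isomorphic to the hyperfinite factor of type III$_1$. Their proof links several structure theorems. The wedge algebra is a type III$_1$ factor by work of Driessler and Longo \cite{Dr,Lo}. For factors, nuclearity implies the split property, as shown by Buchholz, D'Antoni and Longo \cite{BDL1}. A category argument \cite{DiMa} shows that the split inclusion is standard, which leads to a tensor factorization \cite{DaLo,DoLo}, and the relative commutant is read off from this factorization. For the application to models \cite[Prop.~3.2]{BuLe}, the modular operator is first computed from Borchers' theorem and the domain properties of the fields.

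Later accounts quote these results, cf.\ \cite[Sec.~2]{Le2} and, for the split property, the recent article \cite[Sec.~2.3]{LeRo}. Shorter versions exist for two of the steps: the passage from nuclearity to the split property \cite[Sec.~5]{BDL3}, and the description of the relative commutant in the type III case \cite[Sec.~3]{BiMu}. Together they give the simplest proof we could assemble from the literature. Besides the Driessler--Longo theorem, it needs the decomposition of functionals into normal and singular parts, the spatial implementation of isomorphisms of type III algebras, the commutation theorem for tensor products, and the stability of type III$_1$ under tensor products.

The purpose of this note is to give a proof which invokes none of these results. The main change is that we never determine the type of the wedge algebra. We apply the brief centralizer argument behind \cite{Dr,Lo} directly to the commutant $\cK$ of the tensor product of two opposite wedge algebras. Nuclearity gives an isometry into the doubled Hilbert space whose range projection lies in $\cK$. The type of $\cK$ is then used twice: it turns the isometry into a unitary, and it is the type of the relative commutant. The split property comes out as a consequence and is not needed to obtain the factorization.

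Several ingredients are taken from earlier work. The idea of viewing the vacuum as a normal state on a tensor product is that of \cite{BDL1,BDL3}. Isometries of the above kind are familiar from the theory of quasi--split inclusions, cf.\ \cite{DaLo,Fi}. The approximation by type I factors is that of \cite{BDF}, as used in \cite{BuLe}.

Section 2 contains the proof of the theorem. In Section 3 we treat the models, where a short lemma replaces the computation of the modular operator. Some remarks conclude the note.

\section{Nuclearity and factorization}

We work under the assumptions of \cite{BuLe}. As there, the case $\dim\cH=1$ is excluded. Scalar products are linear in the second entry.

\medskip\noindent
(a) $U$ is a strongly continuous unitary representation of $\mathbb R^2$ on a Hilbert space $\cH$ whose generators satisfy $P_0\geq|P_1|$. Its invariant vectors are the multiples of a unit vector $\Omega$.

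\medskip\noindent
(b) $\cM$ is a von Neumann algebra on $\cH$ for which $\Omega$ is cyclic and separating, and $\cM(x)\doteq U(x)\cM U(x)^*$ is contained in $\cM$ for all $x$ in the wedge $W\doteq\{y\in\mathbb R^2: y_1<-|y_0|\}$.

\medskip
An algebra satisfying (b) will be called a \emph{left algebra}, and one satisfying (b) with $-W$ in place of $W$ a \emph{right algebra}. Thus $\cM(x)$ is a left algebra and $\cM'$ is a right algebra. By continuity, the inclusions in (b) extend to $x\in\overline W$.

We use the basics of Tomita--Takesaki theory, Kaplansky's density theorem and two textbook facts about a von Neumann algebra with a separating vector \cite[Secs.~6.3, 7.2]{KaRi}. Its normal states are vector states, and if it is a type III factor, each of its non--zero projections is equivalent to $1$. Beyond that we need only the following two results, which concern the notions in the statement of the theorem and also underlie the original proof.

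\begin{itemize}
\item (Connes \cite[Secs.~2.2, 3.2]{Co}) Let $\sigma$ be the modular group of a faithful normal state on a factor $\cK$. Let $\Gamma(\sigma)$ be the intersection of the spectra of the restrictions of $\sigma$ to $E\cK E$, where $E$ runs through the non--zero $\sigma$--invariant projections. Then $\Gamma(\sigma)$ is a closed subgroup of $\mathbb R$, and $\cK$ is of type III$_1$ if and only if $\Gamma(\sigma)=\mathbb R$.

\item (Connes, Haagerup \cite{Ha}) A type III$_1$ factor on a separable Hilbert space is isomorphic to the unique hyperfinite type III$_1$ factor if it is injective, that is, if there is a projection of norm one onto it from the algebra of all bounded operators.
\end{itemize}

The first lemma does not involve nuclearity. Its proof adapts the argument of \cite{Dr,Lo}; for the last step see also \cite[Lemma~2.1]{MaVa}. We write $\cA\odot\cB$ for the algebraic tensor product, acting on $\cH\otimes\cH$, and $\cA\otimes\cB$ for its weak closure.

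\begin{lemma}\label{type}
Let $\cA$ be a left algebra and $\cB$ a right algebra. Then $\cK\doteq(\cA\otimes\cB)'$ is a factor of type III$_1$ with cyclic and separating vector $\Phi\doteq\Omega\otimes\Omega$.
\end{lemma}

\begin{proof}
The vector $\Phi$ is cyclic for $\cA\otimes\cB$ and for $\cA'\odot\cB'\subset\cK$, so it is cyclic and separating for $\cK$. Let $\delta$ and $\sigma$ be the modular operator and modular group of $(\cK,\Phi)$.

Let $T(t)$ be one of the four groups $U(-te)\otimes1$ and $1\otimes U(te)$, where $e=(\pm1,-1)\in\overline W$. It fixes $\Phi$, and by (a) its generator is either positive or negative. Its adjoint action maps $\cA\otimes\cB$ into itself for $t\leq0$, hence $\cK$ into itself for $t\geq0$. A $\sigma$--invariant operator $Z=Z^*\in\cK$ satisfies $(\Phi,ZY\Phi)=(\Phi,YZ\Phi)$ for all $Y\in\cK$. Choosing $Y=T(t)ZT(t)^*$ gives
\begin{equation}
(Z\Phi,T(t)Z\Phi)=(Z\Phi,T(-t)Z\Phi),\qquad t\geq0 .
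\end{equation}
So the spectral measure of the generator in the vector $Z\Phi$ is symmetric. As it lives on one side of $0$, it is concentrated at $0$. Thus $Z\Phi$ is invariant under all four groups, and by (a) it is a multiple of $\Phi$. Hence the only fixed points of $\sigma$ are the scalars. In particular, $\cK$ is a factor and $\Gamma(\sigma)$ is the whole spectrum of $\sigma$.

Suppose that $\Gamma(\sigma)\neq\mathbb R$. Then this spectrum lies in $a\mathbb Z$ for some $a>0$, so $\sigma$ is periodic. Since $\cK\neq\mathbb C1$, Fourier expansion yields a non--zero $Y\in\cK$ with $\sigma_t(Y)=\lambda^{it}Y$ for some positive $\lambda\neq1$. Both $Y^*Y$ and $YY^*$ are fixed by $\sigma$ and therefore equal $\|Y\|^2\,1$. This leads to the contradiction
\[
\|Y\|^2=\|Y^*\Phi\|^2=\|\delta^{1/2}Y\Phi\|^2=\lambda\,\|Y\|^2 . \qedhere
\]
\end{proof}

A linear map $\Xi:\cA\to\cH$ is called \emph{nuclear} if
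\begin{equation}\label{nuc}
\Xi(A)=\sum_k\varphi_k(A)\,\xi_k,\qquad \sum_k\|\varphi_k\|\,\|\xi_k\|<\infty,
\end{equation}
with vectors $\xi_k$ and bounded linear functionals $\varphi_k$. The $\varphi_k$ need not be normal. We deal with this by projecting onto finitely many of the $\xi_k$, a standard device in the theory of nuclear maps.

\begin{lemma}\label{factor}
Let $\cA$ be a left algebra and $\cB\subset\cA'$ a right algebra. Let $D$ be an injective selfadjoint operator such that $A\mapsto DA\Omega$ is defined and nuclear on $\cA$, and $B\mapsto D^{-1}B\Omega$ is defined and bounded on $\cB$. Then there is a unitary $V:\cH\to\cH\otimes\cH$ with
\begin{equation}\label{V}
V\,AB\,V^*=A\otimes B,\qquad A\in\cA,\ B\in\cB .
\end{equation}
Consequently $\cA'\cap\cB'=V^*\cK V$ is a factor of type III$_1$ with cyclic and separating vector $V^*\Phi$.
\end{lemma}

\begin{proof}
Expand $DA\Omega$ as in (\ref{nuc}) and let $Q_n$ be the projection onto the span of $\xi_1,\dots,\xi_n$. On $\cA\odot\cB$ consider the $*$--representation $\pi(A\otimes B)\doteq AB$ and the linear functionals
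\begin{equation}
\begin{split}
\rho(A\otimes B)&\doteq(\Omega,AB\Omega)=(D^{-1}B^*\Omega,\,DA\Omega),\\
\rho_n(A\otimes B)&\doteq(D^{-1}B^*\Omega,\,Q_n\,DA\Omega).
\end{split}
\end{equation}
For $\xi\in\cH$ put $\chi_\xi(A)\doteq(\xi,DA\Omega)$ and $\psi_\xi(B)\doteq(D^{-1}B^*\Omega,\xi)$. These functionals have norm at most $c\,\|\xi\|$ for some constant $c$. They are vector functionals if $\xi$ lies in the dense domain of $D$, respectively $D^{-1}$, so they are normal for every $\xi$. Now $\rho_n=\sum_j\chi_{\eta_j}\otimes\psi_{\eta_j}$, where $\{\eta_j\}$ is an orthonormal basis of the finite dimensional space $Q_n\cH$. Hence $\rho_n$ extends to a normal functional on $\cA\otimes\cB$.

Arbitrary bounded functionals satisfy $\|\varphi\otimes\psi\|\leq\|\varphi\|\,\|\psi\|$ on $\cA\odot\cB$. Indeed, for $X=\sum_iA_i\otimes B_i$ and unit vectors $\eta,\eta'$ one has $\|\sum_i(\eta,B_i\eta')A_i\|\leq\|X\|$. Applying $\varphi$ gives $\|\sum_i\varphi(A_i)B_i\|\leq\|\varphi\|\,\|X\|$, and one then applies $\psi$. Therefore, on $\cA\odot\cB$,
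\begin{equation}
\|\rho-\rho_n\|=\Big\|\sum_{k>n}\varphi_k\otimes\psi_{(1-Q_n)\xi_k}\Big\|
\leq c\sum_{k>n}\|\varphi_k\|\,\|\xi_k\|\longrightarrow0 .
\end{equation}
By Kaplansky's theorem, the $\rho_n$ thus converge in norm on $\cA\otimes\cB$ to a normal extension of $\rho$. The extension is positive by the same theorem, since $\rho(X^*X)=\|\pi(X)\Omega\|^2$ for $X\in\cA\odot\cB$. As $\Phi$ is separating for $\cA\otimes\cB$, this state is given by a vector $\Psi\in\cH\otimes\cH$.

Since $\Omega$ is cyclic for $\pi$, the assignment $\pi(X)\Omega\mapsto X\Psi$ defines an isometry $V_0:\cH\to\cH\otimes\cH$ with $V_0\pi(X)=XV_0$. Its range is invariant under $\cA\odot\cB$, so $V_0V_0^*$ is a non--zero projection in $\cK$. By Lemma \ref{type} there is $Y\in\cK$ with $Y^*Y=V_0V_0^*$ and $YY^*=1$. Then $V\doteq YV_0$ is unitary and satisfies (\ref{V}). The last assertion follows by taking commutants.
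\end{proof}

Let $\Delta$ and $J$ be the modular operator and conjugation of $(\cM,\Omega)$. The remaining assumption of \cite{BuLe} is the modular nuclearity condition of \cite{BDL1}.

\medskip\noindent
(c) For each $x\in W$, the map $A\mapsto\Delta^{1/4}A\Omega$ is nuclear on $\cM(x)$.

\begin{proposition}[Buchholz--Lechner]\label{main}
Assume (a), (b) and (c), and let $x\in W$. Then\\[1mm]
(i) there is a factor $\cN$ of type I$_\infty$ with $\cM(x)\subset\cN\subset\cM$;\\[1mm]
(ii) $\cM(x)'\cap\cM$ is isomorphic to the hyperfinite factor of type III$_1$ and has a cyclic and separating vector.
\end{proposition}

\begin{proof}
The modular operator of $(\cM',\Omega)$ is $\Delta^{-1}$, so for $B\in\cM'$
\[
\|\Delta^{-1/4}B\Omega\|^2=(B\Omega,\Delta^{-1/2}B\Omega)\leq\|B\Omega\|\,\|B^*\Omega\|\leq\|B\|^2 .
\]
Hence Lemma \ref{factor} applies to $\cA=\cM(x)$, $\cB=\cM'$ and $D=\Delta^{1/4}$.

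(i) The type I factor $\cN\doteq V^*(\mathrm B(\cH)\otimes1)V$ contains $\cM(x)$ and commutes with $\cM'$, so it lies in $\cM$. It is infinite dimensional because $\cH$ carries a type III factor. We note that $\cH$ is separable: an orthonormal basis gives rise to orthogonal projections in $\cN\subset\cM$ whose vacuum expectation values are strictly positive and sum to $1$.

(ii) By Lemma \ref{factor} it remains to show that $\cK$ is injective. Put $x_n\doteq2^{-n}x$. By (i) and translation, there are type I factors with $\cM(x_n)\subset\cN_n\subset\cM(x_{n+1})$. They increase, and they generate $\cM$ since $U(x_n)\to1$ strongly. Each of $\cA$ and $\cB$ is conjugate to $\cM$ by a unitary or antiunitary operator, so $\cA\otimes\cB$ is also generated by an increasing sequence of type I factors $\cG_n$. Thus $\cK$ is the intersection of the decreasing type I factors $\cG_n'$. Slice maps provide projections of norm one from $\mathrm B(\cH\otimes\cH)$ onto the $\cG_n'$. Any pointwise weak cluster point of these maps is a projection of norm one onto $\cK$.
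\end{proof}

\section{Application to models with factorizing S--matrix}

In the models of \cite{Sch,Le1} the algebra $\cM=\cR(W)$ is generated by wedge--local fields on a Fock space built from the scattering function. We need only the following properties, established in \cite{Le1}.

\medskip\noindent
(d) Conditions (a) and (b) hold, and $U$ extends to a continuous unitary representation $U(x,\Lambda(\theta))$ of the proper orthochronous Poincar\'e group, where $\Lambda(\theta)$ is the boost with rapidity $\theta$. The boosts leave $\Omega$ and $\cM$ invariant. There is an antiunitary involution $\Theta$ with $\Theta\Omega=\Omega$, $\Theta U(x,\Lambda)\Theta=U(-x,\Lambda)$ and $\Theta\cM\Theta\subset\cM'$.

\medskip
The wedge algebras are $\cR(W+x)\doteq\cM(x)$ and $\cR(-W-x)\doteq\Theta\cM(x)\Theta$. As in \cite{BuLe}, the double cone $C_{x,y}\doteq(W+y)\cap(-W+x)$, $x-y\in W$, is assigned the algebra
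\begin{equation}
\cR(C_{x,y})\doteq\cR(W+x)'\cap\cR(-W+y)' .
\end{equation}
The nuclearity condition is now formulated with the positive operator
\begin{equation}
D\doteq U(0,\Lambda(-i\pi/2)),\qquad\text{that is,}\qquad D^{it}=U(0,\Lambda(\pi t/2)).
\end{equation}
Buchholz and Lechner connect it with (c) by proving that $D=\Delta^{1/4}$. The next lemma shows that the invariance of $\Omega$ and $\cM$ under $D^{it}$ already suffices. The exchange of two spectral regions by means of $A\mapsto A^*$ is similar in spirit to the comparison of energy and modular nuclearity in \cite{BDL2}.

\begin{lemma}\label{compare}
Assume (d) and let $x\in W$. If $A\mapsto DA\Omega$ is defined and nuclear on $\cM(x)$, then $A\mapsto\Delta^{1/4}A\Omega$ is nuclear on $\cM(x)$.
\end{lemma}

\begin{proof}
The unitaries $D^{it}$ preserve $\Omega$ and $\cM$, so they commute with $\Delta$ and $J$. Thus $D$ and $\Delta$ have a joint spectral resolution, and conjugation with $J$ inverts both operators. Let $E$ be the spectral projection of the region $\Delta^{1/4}\leq D$. Then $JEJ$ belongs to the region $\Delta^{1/4}\geq D$, whence $(1-E)JEJ=1-E$. Let $L$ be the contraction $\Delta^{1/4}D^{-1}E$, defined by the joint functional calculus. For $A\in\cM(x)$ one has $E\Delta^{1/4}A\Omega=LDA\Omega$ and $J\Delta^{1/4}A\Omega=\Delta^{1/4}A^*\Omega$, so
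\begin{equation}
\Delta^{1/4}A\Omega=L\,DA\Omega+(1-E)JL\,DA^*\Omega .
\end{equation}
If $DA\Omega$ is expanded as in (\ref{nuc}), the two terms become $\sum_k\varphi_k(A)\,L\xi_k$ and $\sum_k\overline{\varphi_k(A^*)}\,(1-E)JL\xi_k$. Both are nuclear.
\end{proof}

This gives the version of the theorem stated in \cite[Prop.~3.2]{BuLe}.

\begin{proposition}\label{models}
Assume (d), and let $A\mapsto D\,U(x)A\Omega$ be defined and nuclear on $\cR(W)$ for each $x\in W$. Then\\[1mm]
(i) the inclusions $\cR(W+x)\subset\cR(W+y)$ and $\cR(-W-x)\subset\cR(-W-y)$ are split for $x-y\in W$;\\[1mm]
(ii) each algebra $\cR(C_{x,y})$ is isomorphic to the hyperfinite factor of type III$_1$ and has a cyclic and separating vector.
\end{proposition}

\begin{proof}
The hypothesis says that $A\mapsto DA\Omega$ is nuclear on each $\cM(x)$, $x\in W$. So (c) holds by Lemma \ref{compare}, and (i) follows from Proposition \ref{main} by translation and conjugation with $\Theta$.

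For (ii) we may translate the double cone so that $y=-x$ and $x\in W$. Put $\cA\doteq\cM(x)$ and $\cB\doteq\Theta\cA\Theta$. By (d), $\cB$ is a right algebra commuting with $\cA$, and $\Theta D\Theta=D^{-1}$. Hence $D^{-1}\Theta A\Theta\,\Omega=\Theta DA\Omega$ for $A\in\cA$, so $B\mapsto D^{-1}B\Omega$ is defined and bounded on $\cB$. Lemma \ref{factor} shows that $\cR(C_{x,-x})=\cA'\cap\cB'$ is a type III$_1$ factor with a cyclic and separating vector. As $\cA$ and $\cB$ are again unitarily, respectively antiunitarily, conjugate to $\cM$, part (ii) of the proof of Proposition \ref{main} applies without change.
\end{proof}

\section{Conclusions}

The argument separates the roles of the assumptions. Positivity of the energy and uniqueness of the vacuum enter only in Lemma \ref{type}, where they fix the type. Nuclearity for a single $x$ gives the unitary $V$, and with it the split property, the type of the relative commutant and a cyclic and separating vector for that $x$. Arbitrarily small $x$ are used only for hyperfiniteness. Relation (\ref{V}) is also the starting point of Lechner's proof that the vacuum itself is cyclic for the double cone algebras \cite[Sec.~2]{Le2}.

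We have not addressed the verification of the nuclearity condition in concrete models, for which we refer to \cite{BuLe,Le2}. The explicit form of the modular operator remains useful there, as it guarantees that the vectors to be estimated lie in the domain of $D$.

\begin{thebibliography}{99}\small

\bibitem{BiMu} P.~Bikram and K.~Mukherjee, On the commutants of generators of $q$--deformed Araki--Woods von Neumann algebras, arXiv:2004.10012.

\bibitem{Bo} H.-J.~Borchers, The CPT--theorem in two--dimensional theories of local observables, Commun.\ Math.\ Phys.\ 143 (1992) 315.

\bibitem{BDF} D.~Buchholz, C.~D'Antoni and K.~Fredenhagen, The universal structure of local algebras, Commun.\ Math.\ Phys.\ 111 (1987) 123.

\bibitem{BDL1} D.~Buchholz, C.~D'Antoni and R.~Longo, Nuclear maps and modular structures I, J.\ Funct.\ Anal.\ 88 (1990) 233.

\bibitem{BDL2} D.~Buchholz, C.~D'Antoni and R.~Longo, Nuclear maps and modular structures II, Commun.\ Math.\ Phys.\ 129 (1990) 115.

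\bibitem{BDL3} D.~Buchholz, C.~D'Antoni and R.~Longo, Nuclearity and thermal states in conformal field theory, Commun.\ Math.\ Phys.\ 270 (2007) 267, arXiv:math-ph/0603083.

\bibitem{BuLe} D.~Buchholz and G.~Lechner, Modular nuclearity and localization, Ann.\ Henri Poincar\'e 5 (2004) 1065, arXiv:math-ph/0402072.

\bibitem{Co} A.~Connes, Une classification des facteurs de type III, Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ 6 (1973) 133.

\bibitem{DaLo} C.~D'Antoni and R.~Longo, Interpolation by type I factors and the flip automorphism, J.\ Funct.\ Anal.\ 51 (1983) 361.

\bibitem{DiMa} J.~Dixmier and O.~Mar\'echal, Vecteurs totalisateurs d'une alg\`ebre de von Neumann, Commun.\ Math.\ Phys.\ 22 (1971) 44.

\bibitem{DoLo} S.~Doplicher and R.~Longo, Standard and split inclusions of von Neumann algebras, Invent.\ Math.\ 75 (1984) 493.

\bibitem{Dr} W.~Driessler, Comments on lightlike translations and applications in relativistic quantum field theory, Commun.\ Math.\ Phys.\ 44 (1975) 133.

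\bibitem{Fi} F.~Fidaleo, Operator space structures and the split property II, arXiv:funct-an/9709006.

\bibitem{Ha} U.~Haagerup, Connes' bicentralizer problem and uniqueness of the injective factor of type III$_1$, Acta Math.\ 158 (1987) 95.

\bibitem{KaRi} R.~V.~Kadison and J.~R.~Ringrose, \emph{Fundamentals of the Theory of Operator Algebras}, Vols.~I and II, Academic Press, 1983 and 1986.

\bibitem{Le1} G.~Lechner, Polarization--free quantum fields and interaction, Lett.\ Math.\ Phys.\ 64 (2003) 137.

\bibitem{Le2} G.~Lechner, Construction of quantum field theories with factorizing S--matrices, Commun.\ Math.\ Phys.\ 277 (2008) 821, arXiv:math-ph/0601022.

\bibitem{LeRo} G.~Lechner and A.~Rothemund, Split properties for standard subspace inclusions, arXiv:2612.41085.

\bibitem{Lo} R.~Longo, Notes on algebraic invariants for non--commutative dynamical systems, Commun.\ Math.\ Phys.\ 69 (1979) 195.

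\bibitem{MaVa} A.~Marrakchi and S.~Vaes, Ergodic states on type III$_1$ factors and ergodic actions, arXiv:2305.14217.

\bibitem{Sch} B.~Schroer, Modular wedge localization and the $d=1+1$ formfactor program, Ann.\ Phys.\ 275 (1999) 190.

\end{thebibliography}
\end{document}
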